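\documentclass[letterpaper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\claim}[2]{\smallskip\noindent\emph{Claim #1: #2}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\title{Compiling a Weight Constraint:\\ Tight Bounds for DNNF and for Pure Dynamic Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weight constraints are often compiled into circuits in decomposable negation normal form (DNNF). For a constraint with $n$ variables and bound $W$, textbook dynamic programming gives a DNNF of size $O(\min(nW,2^{n/2}))$. The known lower bound for DNNF encodings of a single constraint is $2^{\Omega(\sqrt n)}$, which leaves much room for better compilers. We close this gap: for all $n\le W$, the worst-case size is $\min(nW,2^{n/2})$ up to a factor polylogarithmic in $W$. In particular, some constraints need size $\Omega(2^{n/2}/n^{3/2})$. The same bounds hold for $(\max,+)$ circuits for Knapsack, the usual model of pure dynamic programming. All results are unconditional.
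\end{abstract}

\section{Introduction}

A \emph{weight constraint} is an inequality $w_1x_1+\dots+w_nx_n\ge t$ over Boolean variables. It is also known as a pseudo-Boolean constraint or a threshold function. Solvers commonly handle such a constraint by compiling it into a tractable circuit first~\cite{Abio12,deColnet20}. A very general target is DNNF, into which ordered binary decision diagrams (OBDDs), free decision diagrams and deterministic DNNFs all translate with linear overhead~\cite{DM02}.

Two upper bounds are classical. If $t\le W$, then Bellman's recurrence~\cite{Bellman57} gives size $O(nW)$. Merging equal subproblems gives size $O(2^{n/2})$~\cite{Hosaka97}, the analogue of the meet-in-the-middle bound~\cite{HS74}. Both constructions read the variables one by one in a fixed order. A DNNF can do much more: it can guess, combine two large subproblems, and split the variables differently for different assignments. De Colnet~\cite{deColnet20} showed that some constraints nevertheless need DNNFs of size $2^{\Omega(\sqrt n)}$. This does not tell us whether either upper bound can be improved.

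The same question arises for Knapsack. Fix the weights and the capacity, and regard the profits as the input. Bellman's algorithm then uses only the operations $\max$ and $+$. Algorithms of this kind are called \emph{pure} dynamic programs~\cite{Jukna23}, and one may ask whether any of them is substantially smaller than Bellman's. We answer both questions with one argument.

\paragraph{Main results of the paper.}
\begin{itemize}
\item There are constraints on $n$ variables, with bound $O(2^{n/2})$, whose DNNFs have size $\Omega(2^{n/2}/n^{3/2})$ (Theorem~\ref{thm:large}). So the exponent $1/2$ is optimal.
\item If $W$ is small compared with $2^{n/2}$, then both factors of the product $nW$ are needed (Theorem~\ref{thm:small}).
\item Consequently, for all $2\le n\le W$, the worst-case size lies between
\[
\Omega\big(\min(nW,2^{n/2})/\log^4 W\big)\quad\text{and}\quad O\big(\min(nW,2^{n/2})\big).
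\]
This holds both for DNNFs and for pure dynamic programs (Theorem~\ref{thm:main}).
\item The hard instances above are random. We also give an explicit family that needs size $2^{\Omega(n)}$, with a smaller constant in the exponent (Theorem~\ref{thm:explicit}).
\end{itemize}

\paragraph{Structure of the paper.}
Section~\ref{sec:background} defines the two models. Section~\ref{sec:set} translates both into one kind of circuit and shows that each gate can serve only one partial sum. Sections~\ref{sec:large} and~\ref{sec:small} prove the two lower bounds. Section~\ref{sec:extensions} combines them and gives the explicit family. Section~\ref{sec:discussion} relates our proofs to earlier work, and Section~\ref{sec:conclusion} lists what remains open.

\section{Background}
\label{sec:background}

\paragraph{Instances.}
An \emph{instance} $(w,t)$ consists of positive integer weights $w_1,\dots,w_n$ for the \emph{items} $[n]=\{1,\dots,n\}$ and a positive integer \emph{bound} $t$. We identify subsets of $[n]$ with $0/1$ vectors and write $w(A)=\sum_{i\in A}w_i$. A set $A$ is \emph{tight} if $w(A)=t$. Logarithms are to base~2.

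\paragraph{DNNF.}
A DNNF is a circuit with binary $\wedge$- and $\vee$-gates whose inputs are literals and constants, such that no variable occurs below both children of an $\wedge$-gate. The \emph{size} of a circuit is its number of nodes. (Allowing unbounded fan-in and counting wires changes this by a constant factor.) Let $D(w,t)$ be the least size of a DNNF for $\sum_i w_ix_i\ge t$.

\paragraph{Pure dynamic programming.}
A \emph{$(\max,+)$ circuit} has binary $\max$- and $+$-gates. Its inputs are variables $p_1,\dots,p_n$ and real constants. It \emph{solves} $(w,t)$ if it outputs
\[
\max\Big\{\sum_{i\in A}p_i \;:\; A\subseteq[n],\ w(A)\le t\Big\}
\]
for all nonnegative real $p_1,\dots,p_n$. Let $P(w,t)$ be the least size of such a circuit.

\paragraph{Worst-case size.}
Let $D^*(n,W)$ and $P^*(n,W)$ be the maxima of $D(w,t)$ and $P(w,t)$ over all instances with at most $n$ items and $t\le W$. We recall the known upper bounds.

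\begin{proposition}[\cite{Bellman57,Hosaka97}]\label{prop:upper}
Both $D^*(n,W)$ and $P^*(n,W)$ are $O(\min(nW,2^{n/2}))$.
\end{proposition}

\begin{proof}
Let $f_{i,s}$ be the function $\sum_{j\ge i}w_jx_j\ge s$. Then
$f_{i,s}=f_{i+1,s}\vee(x_i\wedge f_{i+1,s-w_i})$.
Unfold this recurrence from $f_{1,t}$, keeping one copy of each distinct function on each level $i$. Level $i$ holds at most $\min(W+1,\,2^{i-1},\,2^{n-i+1}+1)$ functions, and summing over $i$ gives the bound. For Knapsack, apply the same count to
$k_{i,s}=\max(k_{i+1,s},\,p_i+k_{i+1,s-w_i})$, where $k_{n+1,s}=0$ and the second term is omitted if $w_i>s$.
\end{proof}

\paragraph{Two facts about the cube.}
\begin{itemize}
\item[(F1)] An affine subspace of dimension $d$ contains at most $2^d$ points of $\{0,1\}^n$. Indeed, some $d$ coordinates determine its points (see~\cite{Odlyzko88}).
\item[(F2)] If $c\in\mathbb R^r$ has at least $s$ nonzero entries and $\pi$ is uniform in $\{0,1\}^r$, then $\Pr[c\cdot\pi=v]\le 1/\sqrt s$ for every $v\in\mathbb R$. This is the Littlewood--Offord inequality of Erd\H{o}s~\cite{Erdos45}.
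\end{itemize}

\section{Set Circuits}
\label{sec:set}

\begin{definition}
A \emph{set circuit} $\cC$ has binary \emph{union} and \emph{join} gates, and each node $g$ produces a family $\cB(g)$ of subsets of $[n]$. An input produces $\emptyset$, $\{\emptyset\}$, or $\{\{i\}\}$ for an item $i$. Let $U(g)$ be the set of items that occur in inputs at or below $g$. A union gate with children $h_1,h_2$ produces $\cB(h_1)\cup\cB(h_2)$. A join gate must satisfy $U(h_1)\cap U(h_2)=\emptyset$, and it produces $\{B_1\cup B_2: B_1\in\cB(h_1),\,B_2\in\cB(h_2)\}$.

We call $\cC$ a set circuit \emph{for $(w,t)$} if its output produces every tight set, and either all sets produced by the output have weight at least $t$, or all have weight at most $t$.
\end{definition}

\begin{example}
Let $w=(1,1,2)$ and $t=2$. The DNNF $(x_1\wedge x_2)\vee x_3$ represents the constraint, and $\max(p_1+p_2,\,p_3)$ solves the Knapsack instance. Both correspond to the set circuit with one join and one union gate that produces $\{\{1,2\},\{3\}\}$.
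\end{example}

\begin{lemma}\label{lem:translate}
There is a set circuit for $(w,t)$ of size at most $\min(D(w,t),P(w,t))$.
\end{lemma}

\begin{proof}
Take a DNNF for the constraint. Replace $\vee$ by union, $\wedge$ by join, $x_i$ by $\{\{i\}\}$, the inputs $\neg x_i$ and $1$ by $\{\emptyset\}$, and $0$ by $\emptyset$. By induction, every assignment that satisfies a node $g$ contains a member of $\cB(g)$. Moreover, every member of $\cB(g)$ satisfies $g$; at $\wedge$-gates this uses that the children share no variable. So the output produces only sets of weight at least $t$, and every tight set $A$ contains one of them. As weights are positive, that set is $A$ itself.

Now take a $(\max,+)$ circuit that solves $(w,t)$, and delete all nodes that have no path to the output. Replacing $p$ by $\lambda p$, dividing the output by $\lambda$ and letting $\lambda\to\infty$ shows that all constants may be set to~$0$. No $p_i$ occurs below both children of a $+$-gate: otherwise the output would be at least~$2$ on the $i$th unit vector, where the optimum is at most~$1$. Thus we obtain a set circuit if we replace $\max$ by union, $+$ by join, $p_i$ by $\{\{i\}\}$ and $0$ by $\{\emptyset\}$. The original circuit outputs the largest profit of a produced set.

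Let $B$ be produced, and give profit~1 to the items of $B$ and 0 to the others. The optimum is at least $|B|$, so $w(B)\le t$. Let $A$ be tight, and choose the profits in the same way for $A$. The optimum is $|A|$, so some produced set $B$ contains $A$. Since $w(B)\le t=w(A)$, we have $B=A$.
\end{proof}

A \emph{derivation} of a set produced by the output shows how the set arises. It starts at the output, continues to one child of each union gate it meets, and continues to both children of each join gate. We fix one derivation for each tight set. If the derivation of $A$ contains $g$, then the set derived at $g$ is $A\cap U(g)$. This is because all other elements of $A$ come from siblings at join gates above $g$, whose items are disjoint from $U(g)$. Replacing the part of the derivation below $g$ shows that the output also produces $(A\setminus U(g))\cup B$ for every $B\in\cB(g)$.

\begin{lemma}\label{lem:exchange}
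For each node $g$ of a set circuit for $(w,t)$ there is a number $s(g)$ such that $w(A\cap U(g))=s(g)$ for all tight sets $A$ whose derivation contains $g$.
\end{lemma}

\begin{proof}
Let $A,A'$ be two such sets and put $U=U(g)$. The output produces $(A\setminus U)\cup(A'\cap U)$ and $(A'\setminus U)\cup(A\cap U)$. Their weights add up to $2t$ and lie on the same side of $t$. Hence both equal $t$, and $w(A\cap U)=w(A'\cap U)$.
\end{proof}

A \emph{box} is given by a partition of $[n]$ into possibly empty parts $X_1,X_2,X_3$ of size at most $n/2$ each, and by numbers $s_1,s_2,s_3$. It consists of all sets $A$ with $w(A\cap X_j)=s_j$ for $j=1,2,3$.

\begin{lemma}\label{lem:boxes}
Let $n\ge2$ and let $\cC$ be a set circuit for $(w,t)$. Then the tight sets are covered by at most $2|\cC|$ boxes.
\end{lemma}

\begin{proof}
First note the following. If $Y_1,Y_2$ are disjoint and of size at most $n/2$, then all sets $A\subseteq Y_1\cup Y_2$ with prescribed weights on $Y_1$ and $Y_2$ lie in one box. To see this, enlarge $Y_1$ and $Y_2$ to disjoint sets of size $\lfloor n/2\rfloor$, and let the third part be the rest, with $s_3=0$.

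If the output $o$ has $|U(o)|\le n/2$, one box therefore suffices. Otherwise, let $A$ be tight. Starting at $o$, move to a child $h$ in the derivation of $A$ with $|U(h)|>n/2$ as long as one exists. We stop at a gate $g$ with $|U(g)|>n/2$.

If $g$ is a join gate with children $h_1,h_2$, then $A$ lies in the box with parts $U(h_1)$, $U(h_2)$, $[n]\setminus U(g)$ and numbers $s(h_1)$, $s(h_2)$, $t-s(g)$. If $g$ is a union gate and the derivation continues to $h$, then $A\subseteq Y_1\cup Y_2$ for $Y_1=U(h)$ and $Y_2=[n]\setminus U(g)$. The weights of $A$ on these two sets are $s(h)$ and $t-s(h)$. So every gate accounts for at most two boxes.
\end{proof}

\section{Large Bounds}
\label{sec:large}

\begin{theorem}\label{thm:large}
For all sufficiently large $n$ there is an instance $(w,t)$ with $n$ items and $t=O(2^{n/2})$ such that every set circuit for $(w,t)$ has size $\Omega(2^{n/2}/n^{3/2})$.
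\end{theorem}

We choose the weights independently and uniformly from $\{1,\dots,M\}$, where
\[
M=\lceil K\,2^{n/2}/n\rceil,\qquad K=2^{210}.
\]
We make no attempt to optimize constants. For $S\subseteq[n]$, let $\mu(S)$ be the largest number of subsets of $S$ that have the same weight. A circuit may choose its boxes after seeing the weights, and each box may have its own partition. We therefore need to bound $\mu(S)$ for all $S$ at once.

\begin{lemma}\label{lem:mult}
With probability $1-o(1)$, we have $\mu(S)\le 256$ for all $S$ with $|S|\le n/3$, and $\mu(S)=O(n)$ for all $S$ with $|S|\le n/2$.
\end{lemma}

\begin{proof}
Since $\mu$ is monotone, it suffices to consider sets of size $\lfloor n/3\rfloor$ and of size $m=\lfloor n/2\rfloor$. Put $\lambda=2^{n/2}/M\le n/K$.

Let $b_0,\dots,b_\rho\in\{0,1\}^S$ be affinely independent. Then there is a set $J\subseteq S$ of $\rho$ \emph{pivot} coordinates on which these points are still affinely independent. Once the weights outside $J$ are fixed, the equations $w(b_0)=\dots=w(b_\rho)$ have at most one solution. Hence
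\begin{equation}\label{eq:prob}
\Pr[w(b_0)=\dots=w(b_\rho)]\le M^{-\rho}.
\end{equation}

For $|S|=\lfloor n/3\rfloor$, the probability that some $S$ has ten affinely independent subsets of equal weight is at most $2^n\,2^{10n/3}M^{-9}=o(1)$. If there are none, (F1) gives $\mu(S)\le2^8$. From now on let $|S|=m$, and put $\rho_0=\lfloor n/100\rfloor$.

\claim{1}{With probability $1-o(1)$, for every $S$, every family of subsets of $S$ of equal weight has affine dimension at most $\rho_0$.}

Let $\rho=\rho_0+1>n/100$. For each $S$ there are at most $2^{m(\rho+1)}/\rho!$ sets of $\rho+1$ points. By~\eqref{eq:prob}, the failure probability is at most
\[
2^n\,2^m\,\frac{\lambda^\rho}{\rho!}\le 2^{3n/2}\Big(\frac{e\lambda}{\rho}\Big)^{\rho}\le 2^{3n/2}\Big(\frac{100e}{K}\Big)^{n/100}\le 2^{-n/2}.
\]
This proves Claim~1.

\smallskip
Together with (F1), Claim~1 gives only an exponential bound on $\mu(S)$. To get a linear bound, we show that a basis whose affine hull contains many points of the cube has a short description.

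Let $b_0,\dots,b_\rho\in\{0,1\}^S$ be affinely independent. Each point $p$ of their affine hull has a unique representation $p=\sum_j c_j(p)\,b_j$ with $\sum_jc_j(p)=1$. Call the basis \emph{degenerate} if its affine hull contains points $p_1,\dots,p_{20}\in\{0,1\}^S$, not necessarily distinct, for which
\[
\Pi=\big\{\pi\in\{0,1\}^{\rho+1}: c(p_k)\cdot\pi\in\{0,1\}\text{ for }k=1,\dots,20\big\}
\]
has at most $2^{-8}\,2^{\rho+1}$ elements. This property does not depend on the order of the basis.

\claim{2}{With probability $1-o(1)$, no $S$ has a degenerate basis with $\rho\le\rho_0$ whose points have equal weight.}

Fix $S$ and $\rho$. To describe an ordered degenerate basis, we give a set $J$ of pivots and the restrictions of $b_0,\dots,b_\rho$ and $p_1,\dots,p_{20}$ to $J$. These data determine the vectors $c(p_k)$ and hence $\Pi$. For each coordinate $i\in S\setminus J$, the column $\pi=(b_0(i),\dots,b_\rho(i))$ belongs to $\Pi$, because $c(p_k)\cdot\pi=p_k(i)$. So the number of ordered degenerate bases is at most
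\[
2^m\cdot 2^{(\rho+1)\rho}\cdot 2^{20\rho}\cdot\big(2^{-8}2^{\rho+1}\big)^{m-\rho}
=2^m\,2^{(\rho+1)m}\,2^{28\rho-8m}.
\]
Divide by $\rho!$ to bound the number of unordered bases, apply~\eqref{eq:prob}, and sum over $S$ and $\rho$. The failure probability is at most
\[
2^{n}\,2^{2m}\,2^{28\rho_0-8m}\sum_{\rho\ge0}\frac{\lambda^\rho}{\rho!}\le 2^{2n+0.28n-4n+4}\,e^{\lambda}=o(1).
\]

\claim{3}{The affine hull of a non-degenerate basis $b_0,\dots,b_\rho$ contains $O(\rho+1)$ points of $\{0,1\}^S$.}

Let $Q$ be the set of these points, and let the \emph{support} of $p\in Q$ be $\{j:c_j(p)\ne0\}$. Let $\pi$ be uniform in $\{0,1\}^{\rho+1}$. If some $p\in Q$ had a support of size at least $2^{18}$, then (F2) would give $\Pr[c(p)\cdot\pi\in\{0,1\}]\le2^{-8}$, and the basis would be degenerate. So all supports are smaller than $2^{18}$.

Choose $p_1,p_2,\dots\in Q$ greedily such that the support of each $p_k$ has at least two indices outside all earlier supports. Fix all entries of $\pi$ except two such indices. This decides the conditions $c(p_j)\cdot\pi\in\{0,1\}$ for $j<k$. The four possible values of $c(p_k)\cdot\pi$ have the form $v$, $v+a$, $v+a'$, $v+a+a'$ with $a,a'\neq0$. If the first three lie in $\{0,1\}$, then $a=a'=1-2v$, and the fourth equals $2-3v\notin\{0,1\}$. Hence the condition for $p_k$ holds with probability at most $3/4$, given the earlier ones. As $(3/4)^{20}<2^{-8}$, the process stops before it has chosen 20 points.

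Let $I$ be the union of the chosen supports, so $|I|<20\cdot2^{18}$. Every $p\in Q$ has at most one support index outside $I$. Thus $Q$ is covered by the $\rho+1$ affine hulls of the sets $\{b_j:j\in I\cup\{i\}\}$, $0\le i\le\rho$. Each of them has dimension at most $|I|$, so $|Q|\le(\rho+1)2^{|I|}$ by (F1). This proves Claim~3.

\smallskip
Assume that the events of Claims~1 and~2 hold. Take any family of subsets of $S$ of equal weight, and choose an affine basis within it. The basis has $\rho\le\rho_0$ and is not degenerate. By Claim~3, the family has $O(n)$ members.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Fix weights as in Lemma~\ref{lem:mult}. The weight of a uniformly random subset of $[n]$ has variance at most $nM^2/4$. By Chebyshev's inequality, at least $3/4$ of all subsets have weight within $\sqrt n\,M$ of the mean. This range contains at most $3\sqrt n\,M$ integers. Hence some $t\le nM=O(2^{n/2})$ has at least
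\[
\frac{2^n}{4\sqrt n\,M}=\Omega\big(\sqrt n\,2^{n/2}\big)
\]
tight sets. A box contains at most $\mu(X_1)\mu(X_2)\mu(X_3)$ sets. All three parts have size at most $n/2$, and the smallest has size at most $n/3$. So a box contains $O(n^2)$ sets, and the theorem follows from Lemma~\ref{lem:boxes}.
\end{proof}

\section{Small Bounds}
\label{sec:small}

Theorem~\ref{thm:large} already shows that a factor of nearly $W$ is needed. To obtain the additional factor $n$, we use tight sets with few elements. We also balance a derivation by the elements of the derived set instead of by the items below a gate. Two of the three parts then have well-spread weights, and the third is guaranteed to be nonempty.

Put $\kappa=(1-\cos(2\pi/5000))/2$. Fix a constant $C_0\ge1$ so large that, for all $q\ge2$, every $\ell\ge C_0\log q$ satisfies
\begin{equation}\label{eq:ell}
(1-\kappa)^{\ell/4}\le 1/q\qquad\text{and}\qquad(2/3)^\ell\le 1/q^3.
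\end{equation}

\begin{theorem}\label{thm:small}
Let $q$ be a sufficiently large prime, let $\ell$ be the least odd integer with $\ell\ge C_0\log q$, and let $\ell^2\le n\le q$. Then there is an instance $(w,t)$ with $n$ items and $t\le\ell q$ such that every set circuit for $(w,t)$ has at least $nq/(30\ell^2)$ join gates.
\end{theorem}

\begin{proof}
We first choose the weights.

\claim{1}{There are distinct $w_1,\dots,w_n\in\{1,\dots,q\}$ with the following property. For each $\theta\in\{1,\dots,q-1\}$ and each cyclic interval $I$ of $\lfloor q/2000\rfloor$ residues, at most $n/200$ items satisfy $\theta w_i\bmod q\in I$.}

Choose the weights at random without replacement, and let $a=\lceil n/200\rceil$. For fixed $\theta$ and $I$, the probability that at least $a$ items fall into $I$ is at most
\[
\binom na\,2000^{-a}\le(e/10)^a\le2^{-n/200}.
\]
There are fewer than $q^2$ pairs $(\theta,I)$, and $n\ge\log^2q$. So a union bound proves the claim for large $q$.

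\smallskip
For $X\subseteq[n]$, let $r(X,k,s)$ be the number of $k$-element subsets of $X$ of weight $s$. Since the weights are distinct, any $k-1$ elements of such a subset determine the last one. Hence, for all $k\ge1$,
\begin{equation}\label{eq:weak}
r(X,k,s)\le \frac{|X|^{k-1}}{(k-1)!}.
\end{equation}

\claim{2}{If $|X|\ge n/100$ and $k\ge\ell/4$, then $r(X,k,s)\le 2|X|^k/(k!\,q)$.}

For $\theta\in\{1,\dots,q-1\}$ let $z_\theta=\sum_{j\in X}e^{2\pi\mathrm i\theta w_j/q}$, and write $z_\theta=|z_\theta|e^{2\pi\mathrm i\varphi}$. The residues $y$ for which $y/q$ is within $1/5000$ of $\varphi$ modulo~1 lie in a cyclic interval of $\lfloor q/2000\rfloor$ residues. By Claim~1, at least half of the items $j\in X$ have $\theta w_j$ outside this interval. Taking the real part of $e^{-2\pi\mathrm i\varphi}z_\theta$ gives $|z_\theta|\le(1-\kappa)|X|$. By Fourier inversion and~\eqref{eq:ell}, the number of tuples in $X^k$ whose weights sum to $s$ modulo $q$ is at most
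\[
\frac1q\Big(|X|^k+\sum_{\theta=1}^{q-1}|z_\theta|^k\Big)\le|X|^k\Big(\frac1q+(1-\kappa)^k\Big)\le\frac{2|X|^k}{q}.
\]
Each $k$-element subset gives $k!$ tuples, so Claim~2 follows.

\smallskip
As $n\ge\ell^2$, there are at least $n^\ell/(2\,\ell!)$ sets of size $\ell$. Their weights lie in $\{1,\dots,\ell q\}$. So we can choose $t\le\ell q$ such that the number $N$ of tight sets of size $\ell$ satisfies
\begin{equation}\label{eq:N}
N\ge\frac{n^\ell}{2\,\ell!\,\ell q}.
\end{equation}

Consider a set circuit for $(w,t)$ and a tight set $A$ of size $\ell$. Starting at the output, move to a child in the derivation of $A$ that derives more than $\ell/2$ elements, as long as one exists. We cannot stop at an input or at a union gate. So we stop at a join gate $g$ with children $h_1,h_2$, and we \emph{charge} $A$ to $g$. Put
\[
X_1=U(h_1),\qquad X_2=U(h_2),\qquad X_3=[n]\setminus U(g),\qquad k_j=|A\cap X_j|.
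\]
Since $\ell$ is odd, each $k_j$ is at most $(\ell-1)/2$. Hence all three numbers $k_j$ are positive, and the two largest are at least $\ell/4$. By Lemma~\ref{lem:exchange}, the weights $s_j=w(A\cap X_j)$ depend only on $g$.

\claim{3}{At most $15\,n^{\ell-1}/((\ell-1)!\,q^2)$ sets are charged to $g$.}

Put $n_j=|X_j|$. First consider the sets for which some $j$ has $k_j\ge\ell/4$ and $n_j<n/100$. For fixed $j$, at most $2^\ell\,100^{-\ell/4}n^\ell\le(2/3)^\ell n^\ell$ tuples in $[n]^\ell$ have $\ell/4$ or more entries in $X_j$. By~\eqref{eq:ell} and $n\le q$, the number of these sets is at most
\[
\frac{3\,n^\ell}{\ell!\,q^3}\le\frac{3\,n^{\ell-1}}{(\ell-1)!\,q^2}.
\]
For every other charged set, Claim~2 applies to the two parts with the largest $k_j$, and~\eqref{eq:weak} applies to the remaining part. Suppose that the remaining part is $X_3$. By the multinomial theorem, the number of such sets is at most
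\[
\sum_{\substack{k_1+k_2+k_3=\ell\\ k_1,k_2,k_3\ge1}}
\frac{2n_1^{k_1}}{k_1!\,q}\cdot\frac{2n_2^{k_2}}{k_2!\,q}\cdot\frac{n_3^{k_3-1}}{(k_3-1)!}
\le\frac{4\,n^{\ell-1}}{(\ell-1)!\,q^2}.
\]
There are three choices for the remaining part, which proves Claim~3.

\smallskip
Dividing~\eqref{eq:N} by the bound of Claim~3 gives at least $nq/(30\ell^2)$ join gates.
\end{proof}

\section{Extensions}
\label{sec:extensions}

\paragraph{All values of the parameters.}
The two lower bounds together determine the worst-case size in both models.

\begin{theorem}\label{thm:main}
There are constants $c,C>0$ such that, for all $2\le n\le W$,
\[
c\cdot\frac{\min(nW,2^{n/2})}{\log^4W}\;\le\; D^*(n,W),\ P^*(n,W)\;\le\; C\cdot\min(nW,2^{n/2}).
\]
\end{theorem}

\begin{proof}
The upper bound is Proposition~\ref{prop:upper}. For the lower bound it suffices to consider set circuits, by Lemma~\ref{lem:translate}. We may assume that $n$ and $W$ are large. By Bertrand's postulate there is a prime $q=\Theta(W/\log W)$ such that the number $\ell=\Theta(\log W)$ of Theorem~\ref{thm:small} satisfies $\ell q\le W$ and $\ell^2\le q$.

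If $n\ge\ell^2$, apply Theorem~\ref{thm:small} with $n'=\min(n,q)$ items. Since $n\le W$, we have $n'\ge nq/W$. The resulting bound is $\Omega(nW/\log^4W)$.

If $n<\ell^2$, let $C_1\ge1$ be the constant in the estimate $t\le C_12^{n/2}$ of Theorem~\ref{thm:large}. Apply that theorem with the largest number $n'\le n$ of items such that $C_12^{n'/2}\le W$. Note that $n'\le2\log W$. If $n'=n$, the resulting bound is $\Omega(2^{n/2}/\log^{3/2}W)$. Otherwise $2^{n'/2}=\Omega(W)$, and the bound is $\Omega(W/\log^{3/2}W)=\Omega(nW/\log^{7/2}W)$.
\end{proof}

\paragraph{Explicit instances.}
Without randomness we still get a linear exponent. We use that, for some $\alpha>0$, there is an infinite family of 3-regular graphs, constructible in polynomial time, in which every set $Z$ of at most half of the vertices has at least $\alpha|Z|$ outgoing edges~\cite{Ajtai94}.

\begin{theorem}\label{thm:explicit}
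For infinitely many $n$, one can construct in polynomial time an instance $(w,t)$ with $n$ items such that $D(w,t)$ and $P(w,t)$ are $2^{\Omega(n)}$.
\end{theorem}

\begin{proof}
Take such a graph with vertices $0,\dots,\nu-1$. Each edge $uv$ is an item of weight $7^u+7^v$. Each vertex $v$ has two further items, $y_v$ of weight $7^v$ and $z_v$ of weight $2\cdot7^v$. Let $t=3\sum_v7^v$. Thus five items are associated with each vertex, and sums of weights have no carries in base~7. Every edge set $F$ extends to a unique tight set $A_F$, by adding items $y_v$ and $z_v$ that contribute $3-\deg_F(v)$ to digit $v$.

Fix a box and let $X$ be its largest part, so $n/3\le|X|\le n/2$. Call a vertex \emph{split} if $X$ contains some but not all of its five items. Let $\sigma$ be the number of split vertices.

\claim{1}{$\sigma=\Omega(n)$.}

Let $V_1$ and $V_0$ consist of the vertices with all and with none of their items in $X$, respectively. Both sets have at least $n/15-\sigma$ elements, and no edge joins them. Expansion of the smaller one gives $\alpha(n/15-\sigma)\le3\sigma$.

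\claim{2}{If $v$ is split, then digit $v$ of $w(A_F\cap X)$ is a nonconstant function of the intersection of $F$ with the three edges at $v$.}

The digits for $X$ and for its complement add up to~3, so we may assume $z_v\notin X$. If $y_v\notin X$, then $X$ contains an edge at $v$, and the claim is clear. If $y_v\in X$, then the digit is~1 when $F$ has no edge at $v$. It is~0 when $F$ has exactly one edge at $v$ and this edge is outside $X$. If all three edges at $v$ are in $X$, then the digit is~3 when $F$ has two of them.

\smallskip
Choose $\sigma/4$ or more pairwise nonadjacent split vertices. For uniformly random $F$, their digits are independent, and each takes any given value with probability at most $7/8$. So a box contains at most a fraction $(7/8)^{\sigma/4}$ of the sets $A_F$. Lemmas~\ref{lem:boxes} and~\ref{lem:translate} complete the proof.
\end{proof}

\section{Discussion}
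\label{sec:discussion}

Hosaka, Takenaga, Kaneda and Yajima~\cite{Hosaka97} proved the upper bound $O(2^{n/2})$ for OBDDs, together with a lower bound $2^{\Omega(\sqrt n)}$ that holds for every variable order. Takenaga, Nouzoe and Yajima~\cite{Takenaga97} raised the exponent for OBDDs to $\Omega(n^{1-\varepsilon})$. The closest work to ours is that of de Colnet~\cite{deColnet20}, who extended the bound $2^{\Omega(\sqrt n)}$ to DNNF. The restriction to tight sets and the exchange argument of Lemma~\ref{lem:exchange} appear in his paper. He then uses the covers by balanced two-part rectangles of Bova, Capelli, Mengel and Slivovsky~\cite{Bova16}. One side of such a rectangle may hold two thirds of the variables. Our boxes have three parts, none larger than one half, and this is what lets us reach the exponent $1/2$.

The three parts at a product gate (its two children and its context) were already used by Jerrum and Snir~\cite{JS82} for monotone arithmetic circuits. The $(\max,+)$ half of Lemma~\ref{lem:translate} is a standard observation; see Jukna's monograph~\cite{Jukna23}. Jukna~\cite{Jukna14} also proved a lower bound of order $nW$ for Knapsack in a model of \emph{incremental} dynamic programming, where partial solutions grow by one item at a time. Theorem~\ref{thm:small} allows two arbitrary subproblems to be added. Expanders are a standard source of explicit lower bounds for DNNF~\cite{Bova16}, and Theorem~\ref{thm:explicit} adapts that method to a single constraint. The new ingredients are the uniform bound of Lemma~\ref{lem:mult} and the charging argument of Section~\ref{sec:small}.

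Our bounds concern circuits that represent the whole constraint, or that work for all profit vectors. They do not apply to algorithms that compare, branch or subtract. Nor do they apply to CNF encodings with auxiliary variables, for which polynomial size and generalized arc consistency can be achieved together~\cite{Abio12}.

\section{Conclusion}
\label{sec:conclusion}

For $n\le W$, the worst-case DNNF size of a weight constraint is $\min(nW,2^{n/2})$ up to a factor $O(\log^4W)$. The same is true for pure dynamic programs for Knapsack. In the worst case, then, neither nondeterminism nor arbitrary decomposition saves more than this factor over Bellman's recurrence with equal subproblems merged.

Three questions remain open. Our upper and lower bounds for unrestricted weights differ by a factor $n^{3/2}$, and we do not know the exact polynomial factor. We have no explicit family that attains the exponent $1/2$. Finally, Theorem~\ref{thm:main} does not determine the worst-case size when the number of items is much larger than the bound.

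\end{document}
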